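# The giant vortex around a magnetic dot: exact ground state and level spacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear, self-consistent Ginzburg-Landau theory of a superconductor surrounding a magnetic dot of large moment $m$, with no symmetry assumption. For $\kappa<1/\sqrt2$ we prove that every ground state is exactly a giant vortex, with winding number $L=(\pi m)^{2/3}/(\sqrt2\kappa)+O(m^{1/3})$. Neighboring winding levels approach each other as $m^{-2/3}$, and we obtain the coefficient. For $\kappa>1/\sqrt2$ we prove that every giant vortex lies above the ground state by an energy of order $m^{2/3}$.

## I. Introduction

Magnetic dots pin vortices and can also create them, which makes them a basic element of superconductor-ferromagnet hybrids. The first question about such a system is which vortex structure a single dot selects.

Marmorkos, Matulis and Peeters [1] solved the Ginzburg-Landau equations numerically for a dot embedded in a superconductor, assuming an order parameter $f(r)e^{iL\theta}$. They found that the preferred $L$ grows with $m$ and that the levels crowd together. They also expected several values of $L$ to mix at large $m$. Later simulations of a disk above a film found shells of antivortices [2], and related states were studied in London theory [3]; see the review [4]. These works are numerical or compare selected configurations.

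Rigorous results are available in other settings. Without an applied field, radial vortices of any degree are linearly stable in type I materials [5], and Murakami [6] recently proved global minimality in degree one. Avadanei and Schlag [7] obtained large-$L$ asymptotics within the radial class, using the planar wall of Ref. [8]. Correggi and Rougerie [9] obtained sharp lower bounds for surface superconductivity by comparison with a radial profile. To our knowledge, no earlier work decides whether the giant vortex is the ground state around a dot.

In the present work we decide this for the model of Ref. [1], at large $m$ and for every $\kappa\ne1/\sqrt2$. Section II describes the model. Section III sets up the comparison with radial states, whose details are in the Appendices. Section IV presents the results, and Section V summarizes them.

## II. Model

The superconductor occupies $\Omega=\{r>R\}$. We measure lengths in units of the penetration depth $\lambda$, and choose the field unit so that $H_c=b:=\kappa/\sqrt2$. The free energy per unit thickness, in units of $H_c^2\xi^2/4\pi$, is

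$$\mathcal E(\psi,\alpha)=\int_\Omega\big(|D\psi|^2+V(|\psi|)+H^2\big),\qquad V(\rho)=b^2(1-\rho^2)^2. \tag{1}$$

Here $D=\nabla-iA$, $A=A_0+\alpha$, and $H=\operatorname{curl}\alpha$ is the induced field. As in Ref. [1], we impose $\oint_{r=R}\alpha=0$, and $\psi$ is free at the edge. For radial states, (1) gives Eqs. (8) and (9) of Ref. [1].

The dot is a thin magnetized disk of moment $m$, in units of $H_c\pi\xi^3$. Its potential is azimuthal, with $rA_0\to0$ at infinity and $\operatorname{curl}A_0=-h$, where

$$h(x)=\frac{b\ell^3}{\pi R^2}\int_{|x'|<R}\frac{dx'}{|x-x'|^3},\qquad \ell=\frac{(\pi m)^{1/3}}{\kappa}. \tag{2}$$

Thus the applied field falls to $H_c$ near $r=\ell$. From (2),

$$h=b\ell^3r^{-3}[1+O(r^{-2})],\qquad -h'\ge c\ell^3r^{-4},\qquad h\asymp\frac{\ell^3}{r-R}\ \ (r<R+1), \tag{3}$$

and the expansion at large $r$ may be differentiated.

A *state* is a finite-energy pair in $H^1_{\rm loc}(\overline\Omega)$, locally Lipschitz in $\Omega$, with $|\psi|\to1$ at infinity. Its winding number is the degree of $\psi$ on large circles. We write $E_L$ for the infimum of (1) over states of winding number $L$. A *ground state* minimizes (1) without restriction. The direct method and elliptic regularity [10] show that ground states exist, are smooth states, and satisfy $|\psi|\le1$.

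Throughout, $\kappa$ and $R$ are fixed and $\ell\to\infty$. The positive constants $c,C,p$ are independent of $\ell$ and may change from line to line. The symbol $\tau$ denotes any quantity bounded by $Ce^{-c\ell}$, and $\|\cdot\|$ is the $L^2$ norm.

## III. Comparison with radial states

A *giant vortex* has $\psi=f(r)e^{iL\theta}$ and $\alpha=\alpha(r)e_\theta$. Denote its induced field by $Y$, and put

$$Q=A_\theta-L/r,\qquad B=h-Y=-(rQ)'/r .$$

Its energy density is $f'^2+f^2Q^2+V(f)+Y^2$, which makes sense for real $L$. Let $q=\sqrt2\,b$, $\eta=\min(h,b)$ and $E_b=\int_\Omega\eta^2$.

**Lemma 1.** For every $\kappa$ and every giant vortex, with $U=\{|Q|\le q\}$,

$$\mathcal E\ge E_b-C\ell+\int_\Omega f'^2+\int_U\big[f^2Q^2+V+(Y-\eta)^2+2\eta(h-\eta)\big]+\int_{\Omega\setminus U}\big[Y^2+b^2-\eta^2\big]. \tag{4}$$

*Proof.* Outside $U$ we have $f^2Q^2+V\ge b^2$. On $U$ write $Y^2=\eta^2+(Y-\eta)^2+2\eta(h-\eta)-2\eta B$. If $\bar Q$ is $Q$ truncated to $[-q,q]$, then $B1_U=-\bar Q'-Q1_U/r$. Integration by parts gives
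$$\Big|\int_U\eta B\,r\,dr\Big|\le q\Big(bR+\int|(r\eta)'|\,dr+\int\eta\,dr\Big)\le C\ell .\qquad\square$$

For an upper bound, take $f=\min((r-\ell)_+,1)$, with $Q=0$ for $r\ge\ell$ and $Y$ constant for $r<\ell$. Since $\ell A_0(\ell)=b\ell^2+O(1)$, this trial state has

$$\mathcal E\le E_b+C\ell+C(L-b\ell^2)^2/\ell^2. \tag{5}$$

For the rest of this section let $\beta:=2b<1$, which is the type I condition. Put $a=\ell/2$. For each real $L$ with $|L-b\ell^2|\le\ell^{3/2}$, choose a minimizer among giant vortices with $f=0$ on $r\le a$. Call it the *reference state*, and call its energy $e(L)$. Its field $Y$ is a constant $\mu=\mu(L)$ for $r\le a$. For $r>a$ we have $0<f<1$ and

$$f''+f'/r=Q^2f-2b^2f(1-f^2),\qquad Y'=f^2Q, \tag{6}$$

with $(f,Q,Y)\to(1,0,0)$ at infinity. The reference state has a thin normal-superconducting wall at a radius $r_0$.

**Lemma 2.** There are radii $r_0<r_1$ such that the following hold, where $s=r-r_0$, $y=1-f$ and $y_1=y(r_1)$.

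**(a)** $\mu=O(\ell^{-1/2})$, $h(r_0)=b+\mu+O(1/\ell)$, $r_1-r_0\asymp\log\ell$, and
$$L=b\ell^2+\tfrac56\mu\ell^2+O(\ell). \tag{7}$$

**(b)** $Y$ is largest at $r_1$, where $Q=0$ and $B\ge0$. It is positive beyond $r_1$. On $[a,r_1]$ we have $0\le fQ<f'$.

**(c)** On $[a,r_0]$ we have $Q\asymp1+|s|$, $|B|\le C$ and $f+f'+Y'\le Ce^{-|s|}$. For $r\ge r_0$ we have $f\ge c$, $|Q|+|Q'|+|B|\le C(e^{-cs}+\ell^{-1})$ and $y\le C(e^{-cs}+\ell^{-2})$.

**(d)** On $[r_0,r_1+1]$, $f'/y\to\beta$ and $(|Q|+|B|)/y\to0$ as $s,\ell\to\infty$. Also $\ell^{c-1}\le y_1\le\ell^{-c}$. For $r\ge r_1$,
$$|Q|+|Q'|+|B|\le C/\ell,\qquad |f'|+|f''|\le Cy_1,\qquad f-f(r_1)\ge cy_1\min(1,r-r_1).$$

**(e)** On each fixed window $|s|\le S$, the functions $f,y,Q,B$ and $f'-fQ$ are bounded below by a positive constant.

The central estimate compares the reference state with all competitors.

**Proposition 3.** Fix $S$. Every state of winding number $L'$, and every giant vortex with real $L'$, satisfies

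$$\mathcal E\ge e(L)+4\pi\mu(L)(L'-L)+\frac c\ell\mathcal N^2-\tau,\qquad \mathcal N^2=\int_\Omega(H-Y)^2+\int_{r>r_0-S}(|\psi|-f)^2. \tag{8}$$

The proof uses a weighted form of Bogomol'nyi's identity [11], followed by a Modica-Mortola completion of squares [12] along each ray. The cost function of Ref. [9] corresponds to a weight that depends on position. Ours also depends on $|\psi|$, so that it follows the wall when the wall moves.

**Lemma 4.** For fixed $d\in(0,1]$, uniformly in $L$,

$$\mu(L+d)-\mu(L)=\big(\tfrac65d+o(1)\big)\ell^{-2}. \tag{9}$$

These three statements are proved in Appendices A, B and C.

## IV. Results and discussion

**Theorem.** Fix $\kappa$ and $R$. The following hold for all sufficiently large $m$.

1. If $\kappa<1/\sqrt2$, every ground state is gauge equivalent to a giant vortex with $f>0$, and
$$L=\frac{(\pi m)^{2/3}}{\sqrt2\,\kappa}+O(m^{1/3}). \tag{10}$$
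Up to gauge, there is either one ground state or two with consecutive $L$.

2. If $\kappa<1/\sqrt2$, then uniformly for integers with $|L-b\ell^2|\le\ell^{3/2}-1$,
$$E_{L+1}-2E_L+E_{L-1}=\frac{24\pi}{5\ell^2}\,[1+o(1)]. \tag{11}$$
The lowest giant vortex energy with winding number $L$ exceeds $E_L$ by at most $\tau$.

3. If $\kappa>1/\sqrt2$, every giant vortex lies at least $c\,m^{2/3}$ above the ground state.

**Energy levels.** Inequality (8) gives $e(L)-\tau\le E_L\le e(L)$ for integer $L$. Applied in both directions to two reference states, it also gives
$$4\pi\mu(L)d-\tau\le e(L+d)-e(L)\le4\pi\mu(L+d)d+\tau .$$
Sum these bounds over steps of length $d$, with $1/d$ an integer, and use (9). The second difference of $e$ is then $(24\pi/5)\ell^{-2}[1+O(d)+o(1)]$. Letting $d\to0$ after $\ell\to\infty$ proves part 2.

By (7), there are integers $L_\pm=b\ell^2+O(\ell)$ with $\pm\mu(L_\pm)\ge1/\ell$. Inequality (8) at $L_\pm$ excludes ground states outside $[L_-,L_+]$, which proves (10). By (11), $E_L$ is strictly convex on this interval. Hence at most two winding numbers minimize it, and they are consecutive.

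**Exact symmetry.** We show that two ground states $(\psi_j,\alpha_j)$, $j=1,2$, with the same $L$ are gauge equivalent. The idea is that otherwise the line through them would contain states violating (8).

Since $b>2b^2$, Lemma 2 lets us fix $r_*=r_0-O(1)$ and $b'>2b^2$ such that $B\ge b'$ for $r\le r_*$. Choose $S$ so that $r_0-S=r_*-3$. By (8), both ground states have $\mathcal N\le\tau$.

Write $\rho_j=|\psi_j|$ and $\mathbf Q_j=A_j-\nabla\arg\psi_j$. Local elliptic estimates bound the derivatives of $\rho_j$ and $H_j$ on $r\ge r_*-2$. Hence $\rho_j\ge c$ there, and the field equations read
$$\nabla^2\rho=\frac{|\nabla H|^2}{\rho^3}+\frac{V'(\rho)}2,\qquad \operatorname{div}\frac{\nabla H}{\rho^2}=H-h,\qquad \mathbf Q=\frac{\nabla^\perp H}{\rho^2},$$
where $\nabla^\perp=(-\partial_2,\partial_1)$. Put
$$n=\|H_2-H_1\|_{L^2(\Omega)}+\|\rho_2-\rho_1\|_{L^2(r>r_*-2)}\le\tau .$$
Interior estimates for the difference of these equations bound $\rho_2-\rho_1$ and $\mathbf Q_2-\mathbf Q_1$ by $Cn$ in $H^2(r>r_*-1)$.

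*Choice of gauge.* On $R<r<r_*$, let $\mathbf g_0$ be the divergence-free field, tangent to the boundary, with curl $H_2-H_1$ and zero circulation at $r=R$. Its $H^1$ norm is at most $\ell^pn$. The winding numbers agree, so on the collar $r_*-1<r<r_*$ we have $\mathbf g_0-(\mathbf Q_2-\mathbf Q_1)=\nabla\chi$. Here $\chi$ is single valued, of mean zero, and $\|\chi\|_{H^2}\le\ell^pn$.

Let $\omega$ be a cutoff falling from 1 to 0 inside the collar. Define $\mathbf g=\mathbf g_0$ for $r\le r_*-1$, and $\mathbf g=\mathbf Q_2-\mathbf Q_1+\nabla(\omega\chi)$ elsewhere. We may gauge the second state so that $\alpha_2=\alpha_1+\mathbf g$ and
$$\psi_2=\rho_2(\psi_1/\rho_1)e^{i\omega\chi}\qquad(r\ge r_*-1).$$
Put $z=\psi_2-\psi_1$ and $\|z\|_*^2=\|Dz\|^2+\|z\|^2$, with $D$ built from $A_1$. The part of $\|z\|_*$ coming from $r>r_*-1$ is at most $\ell^pn$.

*The normal core.* Let $k=1-(R+1-r)_+^2$, so that $k'^2=4(1-k)$. If $\varphi$ vanishes for $r\ge r_*$, Bogomol'nyi's identity with weight $k$ gives
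$$\int k|D\varphi|^2\ge\int k(h-H_1)|\varphi|^2-\int|k'||\varphi||D\varphi|.$$
Hence $\|D\varphi\|^2\ge\int[k(h-H_1)-1_{r<R+1}]|\varphi|^2$. By (3), $kB-1_{r<R+1}\ge b'$. Since $\|H_1-Y\|\le\tau$ and $\|\varphi\|_{L^4}\le C\|\varphi\|_*$, we obtain
$$\|D\varphi\|^2-2b^2\|\varphi\|^2\ge c\|\varphi\|_*^2 .$$
Now test the difference of the two equations for $\psi$ with $\omega^2z$. The cubic term is monotone, and the terms containing $\mathbf g$ are at most $\ell^p\|\mathbf g\|_{H^1}\|\omega z\|_*$. Therefore
$$\|z\|_*+\|\mathbf g\|_{H^1}\le\ell^pn. \tag{12}$$

*Extrapolation.* The states $(\psi_1+tz,\alpha_1+t\mathbf g)$ have winding number $L$. Their energy is a quartic polynomial in $t$, minimal at both $t=0$ and $t=1$. It therefore equals
$$E_L+c_3(t^3-t^2)+c_4(t^4-t^2),$$
where $|c_j|\le\ell^pn^j$ by (12).

Suppose $n>0$. Choose $t\ge1$ so that $tn=\varepsilon:=\ell^{-J}$, with $J$ large and fixed. The excess energy is at most $\ell^p\varepsilon^3$, so (8) gives $\mathcal N\le\ell^p\varepsilon^{3/2}+\tau$ for this state. On the other hand, its induced field is $H_1+t(H_2-H_1)$. On $r>r_*-2$ its modulus is $\rho_1+t(\rho_2-\rho_1)+O(t^2|z|^2)$. Thus
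$$\varepsilon=tn\le\ell^p\varepsilon^{3/2}+\tau,$$
with $p$ independent of $J$. This is false for $J>2p$. So $n=0$, and the two states coincide by (12).

Apply this to a ground state and its rotations. Then $H$ is radial, and we may take $\alpha=\alpha(r)e_\theta$. In this gauge rotations change $\psi$ only by a constant phase, so $\psi=f(r)e^{iL\theta}$. There is no radial current at large $r$, so $f$ may be taken real there, and hence everywhere by its radial equation. Since $|f|$ is also a minimizer, $f$ has no zero. This completes part 1.

**Type II materials.** Now $b<2b^2$. Fix $b_1\in(b,2b^2)$, and take the trial state (5) with $L$ the integer nearest to $b\ell^2$. It has $\psi=0$ on the annulus $\{r<\ell,\ h<b_1\}$, which contains $c\ell^2$ disjoint disks of any fixed radius.

On each disk the total field is constant up to $O(1/\ell)$, and its magnitude is at most $b_1+o(1)$. If the radius is large, a truncated lowest Landau function $\varphi$ satisfies $\|D\varphi\|^2\le(2b^2-c)\|\varphi\|^2$. Inserting a small fixed multiple of $\varphi$ lowers the energy by a fixed amount per disk. The ground state energy is therefore at most $E_b-c\ell^2$. By Lemma 1, every giant vortex has energy at least $E_b-C\ell$. This proves part 3. $\square$

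**Discussion.** In physical units, the second difference (11) is $\tfrac65H_c^2\lambda^2(\pi m)^{-2/3}$ per unit thickness. The nearest competing level lies asymptotically at most half this amount above the ground state. A normal core of fixed radius would give $8\pi/\ell^2$ in (11). The motion of the wall reduces this by the factor $3/5$.

Part 1 shows that in a type I material the winding numbers do not mix, although the levels become arbitrarily close. Part 3 covers the values $\kappa=1$ and $3$ used in Ref. [1]. For these, the radial ansatz eventually misses a fixed fraction of the total energy $E_b\asymp m^{2/3}$.

The theorem gives no explicit threshold in $m$, so it does not decide the small moments computed in Ref. [1]. It leaves $\kappa=1/\sqrt2$ open. Like Ref. [1], it treats the induced field as two-dimensional.

## V. Summary and conclusions

For a strong dot, the type I/type II boundary decides whether the giant vortex is the ground state. Below it, the ground state is exactly axially symmetric, its winding number grows as $m^{2/3}$, and the level spacing closes as $m^{-2/3}$. Above it, every ground state breaks the axial symmetry.

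## Appendix A: The reference state

We prove Lemma 2. Equations (6) imply

$$-Q''-\frac{Q'}r+\frac Q{r^2}+f^2Q=h'<0,\qquad -y''-\frac{y'}r+2b^2f(1+f)y=fQ^2. \tag{A1}$$

**Position of the wall.** By (5), each integral in (4) is at most $C\ell$. On $r<a$ we have $V=b^2$ and $Y=\mu$, so $\mu^2=O(1/\ell)$. On $2\ell<r<3\ell$, the set $U$ omits only a bounded length, and $Y$ is close to $\eta$ in mean square. Hence $\sup Y\ge c$, and the supremum is attained at some $r_1>a$.

At $r_1$ we have $Q=0$ and $B\ge0$. For $r<r_1$ we have $Y\le Y(r_1)\le h(r_1)<h$, so $B>0$, and $Q$ is positive and decreasing. For $r>r_1$ the maximum principle gives $Q<0$, so $Y$ decreases to zero. In particular $|B|\le C$ on $r\ge a$.

On a component $I$ of $\{Q<-q\}$ we have $\int_IYr\,dr=\int_Ihr\,dr-q|I|$. Using $Y^2\ge bY-b^2/4$,
$$\int_I(Y^2+b^2-\eta^2)\,r\,dr\ge\tfrac12b^2\int_Ir\,dr .$$
These components therefore have bounded total length. The set $\{r>a:Q>q\}$ is an interval $(a,r_0)$. The terms $2\eta(h-\eta)$ and $b^2-\eta^2$ in (4) force $r_0=\ell+O(\ell^{1/2})$.

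It follows that $|Q|\le C$ for $r\ge r_0-1$, and that $\int_{r_0}^\infty V\,dr\le C$. So every interval of a sufficiently large fixed length beyond $r_0$ contains a point where $f\ge1/2$. Harnack's inequality gives $f\ge c$ for $r\ge r_0$.

**Outer estimates.** Comparison in (A1) gives $-C/\ell\le Q\le Ce^{-cs}$, and then $y\le C(e^{-cs}+\ell^{-2})$. Derivative bounds follow from the equations. In particular $|Q|+|Q'|+|B|\le C/\ell$ for $r\ge r_1$. Integrating the equation for $Q$ backwards from $r_1$ gives $q\le C\ell^{-1}e^{C(r_1-r_0)}$. Thus $r_1-r_0\ge c\log\ell$ and $y_1\le\ell^{-c}$.

Fix $\beta<\beta_1<\beta_2<1$. We have $f^2\ge\beta_2^2$ for large $s$, and $2b^2f(1+f)\le\beta^2$. Also $y(r_0)\ge c$, because $fQ^2\ge c$ near $r_0$. Comparison in (A1) now gives
$$Q\le Ce^{-\beta_2s}-c\ell^3r^{-4},\qquad y\ge ce^{-\beta_1s}.$$
Hence $r_1-r_0\le\beta_2^{-1}\log\ell+C$ and $y_1\ge c\ell^{-\beta_1/\beta_2}$. Moreover $|Q|+|B|\le Ce^{-\beta_2s}$ on $[r_0,r_1+1]$.

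The decaying homogeneous solution of the equation for $y$ has logarithmic derivative $-\beta+o(1)$ as $s,\ell\to\infty$. Its Wronskian with $y$ gives
$$f'=(\beta+o(1))\,y+O\Big(\sup_{[r,\infty)}Q^2\Big).$$
Together with $y\le y_1e^{-c(r-r_1)}+C\ell^{-2}$ for $r\ge r_1$, this proves (d).

**The inequality $f'>fQ$.** Its analog for vortices without applied field appears in Ref. [5]. Put $M=f'-fQ$ and $T=B-2b^2(1-f^2)$. Then
$$M'=-(Q+1/r)M+fT,\qquad T'=h'+\beta^2fM-(1-\beta^2)f^2Q .$$
We have $M(a)>0$. At a first zero of $M$ we would have $T\le0$ and $T'<0$. Both functions would then become negative and stay negative up to $r_1$. This contradicts $M(r_1)=f'(r_1)>0$, and proves (b).

For (e), center the profiles at $r_0$ and take any subsequential limit on bounded windows. In the limit $f,y,Q$ are nonnegative and nontrivial, hence positive by their equations. Also $B\ge0$ and $B'=-f^2Q<0$, so $B>0$. A zero of $M\ge0$ would have $M'=T=0$ and $M''=fT'<0$, which is impossible. This proves (e).

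On $[a,r_0]$ we now have $c\le B\le C$, so $Q\asymp1+|s|$. Then $f'>fQ$ gives $f\le e^{-cs^2}$, and (6) gives the rest of (c).

**Force balance.** The function $\Sigma=f'^2-f^2Q^2$ satisfies

$$\Sigma'=-2\Sigma/r+2BY'+V'(f)f'. \tag{A2}$$

Therefore $(\Sigma-V+Y^2-2Yh)'=-2\Sigma/r-2Yh'$. Integration gives

$$b^2-\mu^2+2\mu h(a)-f'(a)^2+2\int_a^\infty\frac{\Sigma}{r}\,dr=2\int_a^\infty Y|h'|\,dr. \tag{A3}$$

The integral on the left is $O(1/\ell)$ by (4) and (c). By (c), the right side equals $2\mu[h(a)-h(r_0)]+h(r_0)^2+O(1/\ell)$. Hence $h(r_0)=b+\mu+O(1/\ell)$, that is, $r_0=\ell(1-\mu/3b)+O(1)$. Finally,
$$L=r_0A_0(r_0)+\int_R^{r_0}Yr\,dr-qr_0=\frac{b\ell^3}{r_0}+\frac{\mu r_0^2}2+O(\ell),$$
which gives (7). $\square$

## Appendix B: The comparison inequality

We prove Proposition 3. Truncating $\rho=|\psi|$ at 1 lowers the energy by at least $b^2\int(\rho-1)_+^2$, so we may assume $\rho\le1$. We write $f_1=f(r_1)$, $X_0=Y-\mu$, $\hat r=\min(r,r_1)$, and $\sigma=\sqrt\Sigma$ on $[a,r_1]$.

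### 1. The weight

Define $t(\rho)\in[a,r_1]$ by $f(t)=\min(\rho,f_1)$. Put
$$G(\rho)=X_0(t),\qquad \gamma(\rho)=\frac{fQ}{f'}(t)\in[0,1),\qquad v(\rho)=\int_0^\rho\sqrt{1-\gamma^2}\,d\rho .$$
Then $G'=\gamma\rho$, $0\le G\le\rho^2/2$, and $v(f)'=\sigma$ on $[a,r_1]$. The weight is
$$X=k(r)\min\{G(\rho),Z(r)\},$$
with the following choices.

- For $r\le r_1$: $k=1-(R+1-r)_+^2$ and $Z=G(1)=b+o(1)$.
- For $r>r_1$ and $X_0\ge b/2$: $k=1$ and $Z=X_0$.
- For $r>r_1$ and $X_0<b/2$: $k=1-(1-2X_0/b)^2$ and $Z=b^2/[4(b-X_0)]$.

Thus $kZ=X_0$ for $r>r_1$, and $X=X_0$ everywhere when $\rho=f$. Cauchy-Schwarz gives

$$|\nabla(kG)|^2\le|\nabla G|^2+G^2\frac{k'^2}{1-k^2}. \tag{B1}$$

The last quotient is at most 4 near the dot, and $O(\ell^{-2})$ for $r>r_1$. It is absent where $k=1$.

Let $\mathbf Q=A-\nabla\arg\psi$. The weight vanishes at $r=R$ and at the zeros of $\psi$. Stokes' theorem therefore gives
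$$\int(\mu+X)H=2\pi\mu L'+\int Xh-\int\nabla^\perp X\cdot\mathbf Q .$$
To justify this, first replace $G$ by $(G-\epsilon)_+$ and then let $\epsilon\to0$. At infinity, use circles along which $\oint\mathbf Q\to0$. They exist because $\mathbf Q$ is square integrable there. Completing two squares,

$$\mathcal E=4\pi\mu L'+\|H-\mu-X\|^2+\Big\|\rho\mathbf Q-\frac{\nabla^\perp X}\rho\Big\|^2+\int_\Omega\Lambda[\rho], \tag{B2}$$

$$\Lambda[\rho]=|\nabla\rho|^2+V(\rho)-\frac{|\nabla X|^2}{\rho^2}-(\mu+X)^2+2Xh .$$

This also holds for giant vortices with real $L'$. Both squares vanish for the reference state. It remains to compare $\int\Lambda[\rho]$ with $\int\Lambda[f]$.

### 2. Reduction to rays

Define
$$W(\rho,r)=V(\rho)-[h(\hat r)-\mu-G(\rho)]^2+2\rho fQ^21_{r>r_1}.$$
We claim that for $r>R+1$,

$$\Lambda[\rho]-\Lambda[f]\ge(\partial_rv(\rho))^2-v(f)'^2+W(\rho,r)-W(f,r)-C\ell^{-2}(\rho-f)^21_{r>r_1}. \tag{B3}$$

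For $r\le r_1$ this is immediate. For $r>r_1$, the field terms obey
$$(h-\mu-X)^2-B^2\le[h(r_1)-\mu-G]^2-B(r_1)^2 .$$
Indeed, the two sides equal $2\int_X^{X_0}(h-\mu-x)\,dx$ and $2\int_G^{G(1)}(h(r_1)-\mu-x)\,dx$, and the second integrand is nonnegative. This settles the cases $G\ge Z$ and $k=1$. In the remaining case, the left side is at most $(Z-G)^2+O(1/\ell)$, and the right side is at least $(Z-G+b/3)^2$.

For the gradient terms there are two cases.

- Where $G\ge Z$, we have $X=X_0$ and $\rho\ge c$. Expand $-Y'^2/\rho^2$ about $\rho=f$, using $Y'=O(1/\ell)$.
- Where $G<Z$, we have $\rho<f$, so the linear term $2(\rho-f)fQ^2$ is nonpositive. Use (B1). Its error occurs only if $k<1$, and then $f-\rho\ge c$.

This proves (B3).

### 3. Completing the square

For $r\ge r_1$ put $\phi=f'-b(1-f^2)$. By (6),
$$\phi'=2bf\phi+fQ^2-f'/r .$$
Since $\phi$ is bounded, Lemma 2(d) gives $|\phi|+|\phi'|+|\phi''|\le Cy_1/\ell$. Define
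$$j(r)=\frac{\phi(r)-\phi(r_1)}{f(r)-f_1}\quad(r>r_1),$$
and extend $j$ by its limiting value to $r\le r_1$. Lemma 2(d) gives $|j|+|j'|\le C/\ell$. Set
$$P(\rho,r)=\begin{cases}\sigma(t(\rho)),&\rho\le f_1,\\ b(1-\rho^2)+\phi(r_1)+j(r)(\rho-f_1),&\rho\ge f_1.\end{cases}$$
This function is continuous, and $P(f,r)=v(f)'$ for $r\ge a$. With $\Pi=\int_0^\rho P\,dv$ and $\zeta=\partial_rv-P$, along each ray we have

$$r\big[(\partial_rv)^2+W\big]=r\zeta^2+\frac d{dr}(2r\Pi)+\Phi,\qquad \Phi(\rho,r)=r(W-P^2)-2\Pi-2r\Pi_r . \tag{B4}$$

For the reference state, $\zeta$ vanishes for $r>a$ and is $O(\tau)$ for $r<a$.

For levels $\rho=f(t)\le f_1$, Eq. (A2) gives the key formula

$$\frac{d}{dt}\Phi(f(t),r)=2rY'(t)[h(\hat r)-h(t)]+2\sigma(t)^2\frac{r-t}{t}+2rf(r)Q(r)^2f'(t)1_{r>r_1}. \tag{B5}$$

For $\rho\ge f_1$, direct differentiation gives $|\Phi_{\rho\rho}|\le C(1+r/\ell)$. By (6), $\Phi_\rho(f(r),r)=0$ if $r>r_1$, while $\Phi_\rho(f_1+,r)=2\sigma(r_1)(r-r_1)/r_1$ if $r\le r_1$.

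The first term of (B5) is a restoring force. Its integral is
$$K(\rho,r)=\int_{t(f(r))}^{t(\rho)}2rY'(t)[h(\hat r)-h(t)]\,dt\ge0 .$$
By (3), $r|h(\hat r)-h(t)|\ge c\max(1,r/\ell)|\hat r-t|$. Since $0\le Y'\le C$ on $[a,r_1]$, it follows that

$$K\ge c\,[G(\rho)-G(f)]^2\qquad(r\le r_1). \tag{B6}$$

We record some bounds for the normal side. By (A2), $\sigma^2\le\tau+CX_0$. On $[a,r_0]$ we have $X_0\le f^2/2\le CY'$. Hence $\sigma^2\le\tau+CY'$ and $ff'\le Y'+f\sigma\le\tau+CY'$ there. Integrating, and using $G\ge c$ above the level $f(r_0)$, we get

$$\rho^2+P^2+|\Pi|\le CG(\rho)+\tau\qquad(r\le r_1). \tag{B7}$$

### 4. The remaining terms

Put $\delta=v(\rho)-v(f)$, $w=\min\{(s+1)_+,\log\ell\}$ and $r_m=(r_0+r_1)/2$. By Lemma 2(d,e), $|\delta|\asymp|\rho-f|$ for $s\ge-1$, and $\sigma\asymp f'\asymp y$ on $[r_0,r_1]$. We claim

$$\Phi(\rho,r)-\Phi(f,r)-Cr\ell^{-2}(\rho-f)^21_{r>r_1}\ge\tfrac12K-o(1)\frac r\ell w\delta^2-\tau1_{r\le r_m}. \tag{B8}$$

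*Case $r>r_m$.* Here $w\ge c\log\ell$, so it suffices to bound every error by $C(r/\ell)\delta^2$. For each level $f(t)$ between $f(r)$ and $\rho$, Lemma 2 gives $\sigma(t)\min(1,|r-t|)\le C|\delta|$. Hence
$$\sigma(t)|r-t|/t\le C(r/\ell)|\delta| .$$
Since $\sigma\,dt=dv$, this bounds the second term of (B5). It also bounds the contribution of $\Phi_\rho(f_1+,r)$. The last term of (B5) occurs only if $\rho<f_1$ and $r>r_1$, and then
$$Q(r)^2\le C\ell^{-2}\min(1,r-r_1)\le C\ell^{-2}|\delta|/y_1\le C|\delta|/\ell .$$
The bound on $\Phi_{\rho\rho}$ handles the rest.

*Case $r\le r_m$.* For $t\le r_1-1$ we have $\sigma(t)^2/\ell\le o(1)Y'(t)+\tau$. On $[a,r_0]$ this was shown above. On $[r_0,r_1-1]$, the bound $B(t)\ge h(t)-h(r_1)$ gives $Y'(t)\ge c(r_1-t)^2/\ell$, and $\sigma(t)^2/(r_1-t)^2\to0$ uniformly. So on these levels the first term of (B5) absorbs the second.

The levels above $f(r_1-1)$ contribute at most $Cy_1^2$, and only if $\rho$ reaches them. In that event $K\ge c$ if $r\le r_0$. If $r_0\le r\le r_m$, then $w\ge1$ and $\delta\ge cy(r_m)\gg y_1$. This proves (B8).

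### 5. Absorbing the error

We next show that along each ray

$$\int w\delta^2r\,dr\le C\log\ell\int\zeta^2r\,dr+C\ell\int K\,dr. \tag{B9}$$

We have $\delta'=P(\rho,r)-P(f,r)+\zeta$. By (A2) and Lemma 2(d), there is a fixed $S_0$ such that $\partial P/\partial v\le-c$ above the level $f(r_0+S_0)$. For $s\ge S_0+1$ there are two possibilities.

- If $\rho$ lies above that level, then $(\delta^2)'\le-c\delta^2+C\zeta^2$.
- Otherwise the same bound holds with an added constant, and $K\ge c(r/\ell)w$.

On any fixed window of $s$ we have $(\delta^2)'\le C\delta^2+\zeta^2$, and $K\ge c\delta^2$ by (B6). Since $w'+w/r\ll w$ for large $s$, in all cases
$$(rw\delta^2)'\le-c\,rw\delta^2+Crw\zeta^2+C\ell K\qquad(s\ge-1).$$
Integration from $s=-1$, where $w=0$, proves (B9).

### 6. The edge of the dot and the conclusion

On $R<r<R+1$ use (B1), (B7) and $(\partial_rv)^2\ge2kP\,\partial_rv-P^2$. Since $kh\ge c\ell^3$ by (3),
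$$r\big(\Lambda[\rho]-\Lambda[0]\big)\ge\frac d{dr}(2rk\Pi)+(c\ell^3-C)G-\tau .$$
The total derivative has no boundary term at $R$, and it matches that of (B4) at $R+1$. At infinity,
$$r|\Pi(\rho,r)-\Pi(f,r)|\le Cr|\delta|(|\delta|+|f'|).$$
The right side is integrable on almost every ray, so the boundary term vanishes along a sequence.

Now combine (B2)-(B4), (B8) and (B9), and integrate over angles. The error in (B8) is absorbed. The remaining positive terms control $(\rho-f)^2$ for $r>r_0-S$, by (B6) and Lemma 2(e). They also control $(X-X_0)^2\le[G(\rho)-G(f)]^2$ everywhere, and hence $H-Y=(H-\mu-X)+(X-X_0)$. We obtain

$$\mathcal E-e(L)-4\pi\mu(L'-L)\ge c\|H-\mu-X\|^2+c\int_{r>R+1}\zeta^2+\frac c\ell\mathcal N^2-\tau, \tag{B10}$$

which contains (8). $\square$

## Appendix C: Displacement of the wall

We prove Lemma 4. A tilde marks the reference state at $L+d$, and $\Delta$ denotes the difference of the two states. Put $\nu=\Delta\mu$. By Lemma 2(a), the two walls are a bounded distance apart.

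Add (B10) for the pair to (8) for the reversed pair. The positive terms in (B10) are then at most $4\pi\nu d+\tau$. The region $r<a$ alone contributes $c\nu^2\ell^2$. Hence $\nu=O(\ell^{-2})$, and all these terms are $O(\ell^{-2})$. Thus $\Delta Y=O(1/\ell)$ in $L^2([a,\infty),dr)$. On fixed windows about $r_0$, in $L^2(dr)$,
$$\Delta f=O(\ell^{-1}),\qquad \zeta=O(\ell^{-3/2}),\qquad \tilde Y-\mu-G(\tilde f)=O(\ell^{-3/2}).$$

The differences solve a linear system with bounded coefficients, so they are $O(1/\ell)$ in $C^2$ on such windows. There $\delta'=P_v\delta+\zeta+O(\delta^2)$, and the homogeneous equation is solved by $v(f)'$. So there is a shift $u=O(1/\ell)$ such that, in $C^1$ on each window,

$$\Delta f=-uf'+o(1/\ell),\qquad \Delta Y=-uY'+o(1/\ell). \tag{C1}$$

Outside the windows the differences decay exponentially:

- For large positive $s$, the equations for $\Delta f$ and $\Delta Q$ have zeroth-order coefficients at least $c$, and coupling $O(|Q|+|\tilde Q|)$, which is small. The maximum principle for $(\Delta f)^2+(\Delta Q)^2$ gives $|\Delta f|+|\Delta Q|\le C\ell^{-1}e^{-cs}$.
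- For large negative $s$, integrating $\Delta Y$ gives $|\Delta Q|\le C(1+|s|)/\ell$. The equation for $\Delta f$ has zeroth-order coefficient at least 1 and source $O(\ell^{-1}s^2e^{-|s|})$, and $\Delta f(a)=0$. Hence $|\Delta f|\le C\ell^{-1}e^{-|s|/2}$.

Using the equations once more, $\Delta\Sigma$ and $\Delta Y-\nu1_{r<r_0}$ are $O(\ell^{-1}e^{-c|s|})$.

Across a large window, $Y$ rises by nearly $b$, and $\Sigma$ is nearly zero at both ends. Therefore (C1) gives $\int\Delta\Sigma\,dr/r=o(\ell^{-2})$, and
$$d=\int_R^\infty\Delta Y\,r\,dr=\tfrac12\nu\ell^2-ub\ell+o(1).$$
Subtracting the two identities (A3) gives
$$\nu\,[h(r_0)-\mu]=-ub\,|h'(r_0)|+o(\ell^{-2}),$$
that is, $\nu=-3bu/\ell+o(\ell^{-2})$. Eliminating $u$ yields $d=\tfrac56\nu\ell^2+o(1)$, which is (9). $\square$
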